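\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the perturbed Hamiltonicity threshold for almost-Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an $n$-vertex graph with minimum degree at least $d=n/2-\eta$.
Espuny D\'iaz and Razafindravola showed that, for $1/2\le\eta\le n/64$, the perturbed threshold for the Hamiltonicity of $H\cup G(n,p)$ is $\eta/n^2$, and that there is a sharp threshold at $16\eta/n^2$ when $\eta=\omega(1)$ and $\eta=o(n)$.

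We give a short, self-contained proof of both results.
They follow from one inequality, valid for all $1\le d<n/2$ and all $p$: the probability that $H\cup G(n,p)$ is Hamiltonian is at least the probability that $d+1$ fixed vertices span $n-2d$ or more edges of $G(n,p)$.
The same argument gives the sharp threshold for perfect matchings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph which lacks a spanning structure may acquire it after a few random edges are added.
The model of \emph{randomly perturbed graphs}, introduced by Bohman, Frieze and Martin~\cite{BFM}, asks how many are needed.
One takes an $n$-vertex graph $H_n$ whose minimum degree is at least some integer $d=d(n)$, and forms its union with a binomial random graph $G(n,p)$ on the same vertices.
We use the terminology of Espuny D\'iaz and Razafindravola~\cite{ER}, and write \emph{a.a.s.} for ``with probability tending to $1$ as $n\to\infty$''.

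\begin{definition}
A function $p^*=p^*(n)$ is a \emph{$d$-threshold} for an increasing graph property $\mathcal P$ if
\begin{enumerate}[label=$(\arabic*)$,start=0]
\item for some sequence of graphs $H_n$ with $\delta(H_n)\ge d$, a.a.s.\ $H_n\cup G(n,p)\notin\mathcal P$ whenever $p=o(p^*)$, and
\item for all sequences of graphs $H_n$ with $\delta(H_n)\ge d$, a.a.s.\ $H_n\cup G(n,p)\in\mathcal P$ whenever $p=\omega(p^*)$.
\end{enumerate}
It is a \emph{sharp $d$-threshold} if, for each fixed $\eps>0$, these statements hold with the conditions on $p$ replaced by $p\le(1-\eps)p^*$ and $p\ge(1+\eps)p^*$, respectively.
\end{definition}

\subsection{Hamiltonicity}

By Dirac's theorem~\cite{Dirac}, no random edges are needed for Hamiltonicity once $d\ge n/2$.
For $d=\alpha n$ with $\alpha\in(0,1/2)$ fixed, the $d$-threshold is $1/n$~\cite{BFM}.
The transition between these regimes was determined in~\cite{ER}, and the purpose of this note is to give a simpler proof of the two main results of that paper.

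\begin{theorem}\label{thm:thres}
Fix $\alpha\in(0,1/2)$, and let $d=n/2-\eta$ satisfy $\eta\ge1/2$ and $d\ge\alpha n$.
Then $\eta/n^2$ is a $d$-threshold for Hamiltonicity.
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $d=n/2-\eta$ with $\eta=\omega(1)$ and $\eta=o(n)$, then $16\eta/n^2$ is a sharp $d$-threshold for Hamiltonicity.
\end{theorem}

In~\cite{ER}, Theorem~\ref{thm:thres} is proved for $\eta\le n/64$, and the remaining range is covered by~\cite{BFM}.
The proof in~\cite{ER} measures progress by the length of a longest cycle.
It first makes the graph $2$-connected with a round of random edges, using a theorem of Bohman, Frieze, Krivelevich and Martin~\cite{BFKM}, and then applies Dirac's theorem on long cycles in $2$-connected graphs.
An analysis of the neighbourhoods on a longest cycle produces about $n^2/8$ pairs whose addition creates a longer one.
Finally, the waiting times for such pairs are summed, and the result is transferred to $G(n,p)$ by a coupling.

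We keep from~\cite{ER} the plan of making $2\eta$ improvements, each of which can be made in about $n^2/8$ ways, but we change the measure of progress.
We order \emph{all} the vertices cyclically and count the consecutive pairs which are edges.
Connectivity then plays no role, and one exchange inequality bounds both the number of improvements needed and the number of ways to make each of them.
We also test the improving pairs directly instead of waiting for them, which removes the waiting times and the coupling.
The only outside result needed for Theorems~\ref{thm:thres} and~\ref{thm:sharp} is Chebyshev's inequality.

The outcome is a bound with no error terms (Theorem~\ref{thm:main}), which is attained when $n=2d+1$.
It also improves the quantitative form of the results of~\cite{ER} (Corollary~\ref{cor:uniform}), and gives the limiting probability of Hamiltonicity at the threshold when $\eta=o(n^{2/3})$ (Corollary~\ref{cor:window}).

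\subsection{Perfect matchings}

With the size of a largest matching as the measure of progress, the same argument recovers a third result of~\cite{ER}.

\begin{theorem}\label{thm:PM}
If $n$ is even and $d=n/2-\eta$ with $\eta=\omega(1)$ and $\eta=o(n)$, then $8\eta/n^2$ is a sharp $d$-threshold for containing a perfect matching.
\end{theorem}

\subsection{Related work}

Other proofs of the theorem of Bohman, Frieze and Martin appear in~\cite{KKS,HMMMP}.
For $d=\omega(1)$ with $d=o(n)$, Ma and Yan~\cite{MY} recently showed that the sharp $d$-threshold for Hamiltonicity is $\log(n/d)/n$, using expansion, P\'osa's lemma and sprinkling.

Our argument is assembled from known ideas.
The exchange in Lemma~\ref{lem:boosters} is the one in the classical proofs of the theorems of Dirac~\cite{Dirac} and Ore~\cite{Ore60}, and the first assertion of that lemma is essentially Ore's bound on the number of paths needed to cover a graph~\cite{Ore61}.
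The exchange can also be viewed as a rotation in the sense of P\'osa~\cite{Posa}, and counting ``boosters'' by rotating at both ends of a path is standard; see~\cite{Kriv}.
Our measure of progress is $n$ minus the Hamiltonian completion number, a parameter studied for random graphs in~\cite{AK,AA}.
Boosters are queried adaptively in the work of Ferber, Krivelevich, Sudakov and Vieira~\cite{FKSV}.
What we add is the observation that, for the completion number, the minimum degree alone yields exactly the booster count that this problem requires.

\section{Proofs}\label{sec:proofs}

Throughout, $d=n/2-\eta$ is an integer with $1\le d<n/2$.
We let $R$ be either $G(n,p)$ or the uniformly random graph $G_{n,m}$ with $m$ edges, and write $X_s$ for the number of edges of $R$ inside a fixed set of $s$ vertices.
This variable is binomial or hypergeometric, so its variance is at most its mean $\mu$.
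For $k\ge1$ with $k\ne\mu$, Chebyshev's inequality gives
\[
\PP\bigl[|X_s-\mu|\ge|\mu-k|\bigr]\le\frac{\mu}{(\mu-k)^2}\le\frac1{|\mu-k|}+\frac{k}{(\mu-k)^2}.
\]
In particular,
\begin{equation}\label{eq:cheb}
\text{if $|\mu-k|=\omega(\sqrt k)$, then a.a.s.\ $X_s-k$ has the same sign as $\mu-k$.}
\end{equation}

We first dispose of the $(0)$-statements, using the same example as~\cite{ER}.
Consider the complete bipartite graph $K_{d,n-d}$.
At most $2d$ edges of a Hamilton cycle meet its smaller part, so at least $n-2d=2\eta$ lie inside the larger part.
Hence
\begin{equation}\label{eq:upper}
\PP[K_{d,n-d}\cup R\text{ is Hamiltonian}]\le\PP[X_{n-d}\ge2\eta].
\end{equation}
Let $R=G(n,p)$.
If $p=o(\eta/n^2)$, then $\EE[X_{n-d}]=o(\eta)$, and the right-hand side tends to $0$ by Markov's inequality.
If $\eta=\omega(1)$, $\eta=o(n)$ and $p\le(1-\eps)16\eta/n^2$, then
$\EE[X_{n-d}]=(1+o(1))n^2p/8\le(1-\eps+o(1))2\eta$, and it tends to $0$ by~\eqref{eq:cheb}.
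Likewise, a perfect matching needs $X_{n-d}\ge n/2-d=\eta$, which in the same range of $\eta$ a.a.s.\ fails for $p\le(1-\eps)8\eta/n^2$.

\subsection{Hamiltonicity}

The $(1)$-statements come from the following counterpart of~\eqref{eq:upper}.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph $H$ with $\delta(H)\ge d$ satisfies
\[
\PP[H\cup R\text{ is Hamiltonian}]\ge\PP[X_{d+1}\ge2\eta].
\]
\end{theorem}

To prove it, we look at only $\binom{d+1}2$ pairs of vertices, one at a time.
We choose each pair so that, if it turns out to be an edge of $R$, it brings us one step closer to a Hamilton cycle.
The lemma below shows that there is always such a pair left to try, and that $2\eta$ steps are enough.

Let $G$ be a graph on $n\ge3$ vertices.
A \emph{tour} is a Hamilton cycle of the complete graph on $V(G)$.
Let $\ell(G)$ be the largest number of edges of $G$ on a tour, and call the tours attaining it \emph{optimal}.
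Thus $G$ is Hamiltonian if and only if $\ell(G)=n$.
A \emph{booster} is a non-edge of $G$ which lies on an optimal tour.
Adding a booster to $G$ increases $\ell(G)$.

\begin{lemma}\label{lem:boosters}
If $G$ is not Hamiltonian and $\delta(G)\ge d$, then $\ell(G)\ge2d$ and $G$ has at least $\binom{d+1}2$ boosters.
\end{lemma}

\begin{proof}
As $G$ is not Hamiltonian, it has a booster.
Let $v_1v_n$ be any booster, with its ends named in either order, and let $v_1v_2\dots v_nv_1$ be an optimal tour through it.
For $1\le i\le n-1$, the tour
\[
T_i\coloneqq v_1\dots v_i\,v_nv_{n-1}\dots v_{i+1}\,v_1
\]
is obtained by trading the pairs $v_1v_n$ and $v_iv_{i+1}$ for $v_iv_n$ and $v_1v_{i+1}$.
(For $i=1$ and $i=n-1$, the trade changes nothing.)
Write $a(xy)=1$ if $xy\in E(G)$, and $a(xy)=0$ otherwise.
Since $a(v_1v_n)=0$, optimality gives
\begin{equation}\label{eq:exchange}
a(v_iv_n)+a(v_1v_{i+1})\le a(v_iv_{i+1}),
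\end{equation}
with equality if and only if $T_i$ is optimal.
Summing over $i$, we get $2d\le\deg(v_n)+\deg(v_1)\le\ell(G)$.

If $v_i$ is a neighbour of $v_n$, then~\eqref{eq:exchange} must read $1+0\le1$, so $T_i$ is optimal and $v_1v_{i+1}$ is a booster.
Hence $v_1$, which was an arbitrary end of an arbitrary booster, lies in at least $d$ boosters.
The boosters therefore form a graph of minimum degree at least $d$ on the set of their ends.
Such a graph has at least $d+1$ vertices, and so at least $d(d+1)/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\coloneqq\binom{d+1}2$ and $G_0\coloneqq H$, and fix an ordering of the pairs of vertices.
For $t=1,\dots,N$, we test one new pair $e_t$ for membership in $R$.
If $G_{t-1}$ is not Hamiltonian, let $e_t$ be its first untested booster, which exists by Lemma~\ref{lem:boosters} because only $t-1<N$ pairs have been tested.
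Otherwise, let $e_t$ be the first untested pair.
If $e_t\in E(R)$, call the test a \emph{success} and set $G_t\coloneqq G_{t-1}+e_t$.
If not, set $G_t\coloneqq G_{t-1}$.

Let $Y$ be the number of successes.
Given the outcomes of the first $t-1$ tests, of which $j$ succeeded, test $t$ succeeds with probability $p$ if $R=G(n,p)$, and with probability $(m-j)/\bigl(\binom n2-t+1\bigr)$ if $R=G_{n,m}$.
These probabilities do not depend on which pairs are tested, so $Y$ has the same distribution as $X_{d+1}$.

If $H\cup R$ is not Hamiltonian, then neither is any $G_t$, so every success added a booster.
By Lemma~\ref{lem:boosters}, we then have $n>\ell(G_N)\ge\ell(H)+Y\ge2d+Y$, that is, $Y<2\eta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:thres} and~\ref{thm:sharp}]
Only the $(1)$-statements remain.
Let $R=G(n,p)$ and $\mu\coloneqq\EE[X_{d+1}]\ge d^2p/2$.
If $d\ge\alpha n$ and $p=\omega(\eta/n^2)$, then $\mu=\omega(\eta)$, where $\eta\ge1/2$.
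If $\eta=\omega(1)$, $\eta=o(n)$ and $p\ge(1+\eps)16\eta/n^2$, then $\mu\ge(1+\eps-o(1))2\eta$.
In both cases $(\mu-2\eta)/\sqrt\eta\to\infty$, so Theorem~\ref{thm:main} and~\eqref{eq:cheb} complete the proof.
\end{proof}

We record two further consequences.
The first concerns $G_{n,m}$, for which it is shown in~\cite[Theorem~2.1]{ER} that, if $\eta\le n/64$, then $m=\omega(\eta)$ edges suffice, as do $m\ge2\eta/(1/4-8\eta/n)+\omega(\sqrt\eta)$ edges when $\eta=\omega(1)$.
Since $(1/2-\eta/n)^2\ge1/4-\eta/n$, the next statement contains both.

\begin{corollary}\label{cor:uniform}
Fix $\alpha\in(0,1/2)$ and suppose that $\delta(H_n)\ge d\ge\alpha n$.
If $\lambda=\omega(\sqrt\eta)$ and $m\ge2\eta/(1/2-\eta/n)^2+\lambda$, then a.a.s.\ $H_n\cup G_{n,m}$ is Hamiltonian.
\end{corollary}

\begin{proof}
For $R=G_{n,m}$, we have $\EE[X_{d+1}]\ge md^2/n^2\ge2\eta+\alpha^2\lambda$.
Apply Theorem~\ref{thm:main} and~\eqref{eq:cheb}.
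\end{proof}

For the second, let $f(n,d,p)$ be the minimum of $\PP[H\cup G(n,p)\text{ is Hamiltonian}]$ over all $n$-vertex graphs $H$ with $\delta(H)\ge d$.
Theorem~\ref{thm:main} and~\eqref{eq:upper} say that
\begin{equation}\label{eq:sandwich}
\PP\bigl[\mathrm{Bin}\bigl(\tbinom{d+1}2,p\bigr)\ge2\eta\bigr]\le f(n,d,p)\le\PP\bigl[\mathrm{Bin}\bigl(\tbinom{n-d}2,p\bigr)\ge2\eta\bigr].
\end{equation}
The two bounds coincide when $n=2d+1$, and they remain close for small $\eta$.

\begin{corollary}\label{cor:window}
Fix $c>0$ and $x\in\mathbb R$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\eta$ is constant and $p=8c/n^2$, then $f(n,d,p)\to\PP[\mathrm{Poisson}(c)\ge2\eta]$.
\item If $\eta=\omega(1)$, $\eta=o(n^{2/3})$ and $p=8(2\eta+x\sqrt{2\eta})/n^2$, then $f(n,d,p)\to\Phi(x)$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{corollary}

\begin{proof}
Both binomial variables in~\eqref{eq:sandwich} have mean $(1+O(\eta/n))n^2p/8$.
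In~$(a)$, they converge in distribution to $\mathrm{Poisson}(c)$.
In~$(b)$, we have $\eta^2/n=o(\sqrt\eta)$, so both have mean $2\eta+(x+o(1))\sqrt{2\eta}$ and variance $(1+o(1))2\eta$, and the central limit theorem applies.
\end{proof}

\subsection{Perfect matchings}

Let $n$ be even, and write $\nu(G)$ for the size of a largest matching in $G$.
In this subsection, a \emph{booster} is a pair of vertices which are both left uncovered by some largest matching.
Such a pair is a non-edge, and adding it increases $\nu(G)$.

\begin{lemma}\label{lem:matching}
If $G$ has no perfect matching and $\delta(G)\ge d$, then $\nu(G)\ge d$ and $G$ has at least $\binom{d+1}2$ boosters.
\end{lemma}

\begin{proof}
A booster exists because $n$ is even.
Let $uv$ be any booster, and let $M$ be a largest matching which misses $u$ and $v$.
All neighbours of $u$ and of $v$ are covered by $M$.
If $x$ is a neighbour of $v$ and $xx'\in M$, then $M-xx'+vx$ is a largest matching which misses $u$ and $x'$, so $ux'$ is a booster.
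Thus $V(M)$ contains at least $d$ vertices which form a booster with $u$, in addition to at least $d$ neighbours of $u$.
This gives $\nu(G)\ge d$.
It also shows that every end of a booster lies in at least $d$ boosters, so there are at least $\binom{d+1}2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PM}]
Run the tests from the proof of Theorem~\ref{thm:main} with $R=G(n,p)$, now choosing a booster from Lemma~\ref{lem:matching} as long as $G_{t-1}$ has no perfect matching.
If $H\cup R$ has no perfect matching, then $n/2>\nu(G_N)\ge d+Y$.
Therefore,
\[
\PP[H\cup R\text{ has a perfect matching}]\ge\PP[X_{d+1}\ge\eta].
\]
For $p\ge(1+\eps)8\eta/n^2$, we have $\EE[X_{d+1}]\ge(1+\eps-o(1))\eta$, and~\eqref{eq:cheb} gives the $(1)$-statement.
\end{proof}

\section{Open problems}

Let $d=\alpha n$ with $\alpha\in(0,1/2)$ fixed.
By~\eqref{eq:cheb} and~\eqref{eq:sandwich}, a sharp $d$-threshold $C/n$ for Hamiltonicity must satisfy
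\[
\frac{2(1-2\alpha)}{(1-\alpha)^2}\le C\le\frac{2(1-2\alpha)}{\alpha^2}.
\]
The ratio of these bounds tends to $1$ as $\alpha\to1/2$, but for small $\alpha$ the upper bound is much weaker than the logarithmic one in~\cite{BFM}.
Espuny D\'iaz and Razafindravola~\cite{ER} conjecture that $K_{d,n-d}$ determines the sharp threshold for every $\alpha$, for Hamilton cycles as well as for perfect matchings.
Our argument does not settle this, since it tests only $\binom{d+1}2$ pairs, while the larger part of $K_{d,n-d}$ contains $\binom{n-d}2$.

They also conjecture that $\eta/n^2$ is the threshold for digraphs of minimum semidegree $n/2-\eta$ when $\eta=o(n)$.
The testing procedure makes sense for digraphs, but the exchange in Lemma~\ref{lem:boosters} reverses part of a tour.
It would be interesting to find a directed substitute for that lemma.

\end{document}
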